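# Dimension-Uniform Asymptotics for Möbius-Invariant Tests of the Spherical Cauchy Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolón and Paindaveine (2026) test the spherical Cauchy model on $\mathbb S^d$ by applying a projection-based uniformity statistic to the Möbius-centred sample. They find its limiting null distribution for fixed $d$ and bounded weight measures, and ask what happens when $d$ diverges. We give an explicit weighted chi-square approximation whose Kolmogorov error tends to zero with the sample size $n$, uniformly over all dimensions $d\ge1$. It holds under the weakest possible integrability condition on the weight, and also for a broad class of Sobolev statistics. The fixed-dimensional approximation remains valid if and only if $d=o(n)$, with one exceptional weight, for which the condition is $d=o(n^{4/3})$. We also treat the regime in which $n$ is fixed and $d$ diverges. Finally, we compute high-dimensional local powers. When $d\to\infty$ and $d=o(n)$, all non-exceptional weights give tests that are asymptotically maximin against degree-two alternatives.

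## 1. Introduction

Observations on a unit sphere occur both in the earth sciences, where the dimension is small, and in areas such as text analysis, where it may exceed the sample size. An approximation to the null distribution of a directional test is therefore most useful when its validity does not depend on how these two quantities compare.

We study this question for the spherical Cauchy model of Kato and McCullagh (2020), which consists of the images of the uniform distribution under Möbius transformations. Bolón and Paindaveine (2026), hereafter BP, undo the fitted transformation and then compute a projection-based uniformity statistic of García-Portugués et al. (2023). The resulting statistic $D_n$ is distribution-free under the null hypothesis. Their main asymptotic result (Theorem 5.1 and Corollary 5.1) states that estimation deletes the degree-one term from the usual weighted chi-square limit. That result needs a bounded weight measure, which excludes the Anderson–Darling statistic. It also needs a fixed dimension. BP leave open the behaviour of $D_n$ as $d\to\infty$, together with an explanation of the loss of power seen in their simulations.

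Existing results do not settle these questions. The theory of degenerate statistics with estimated parameters in de Wet and Randles (1987) and the Sobolev goodness-of-fit tests of Jupp (2005) concern a fixed sample space. Paindaveine and Verdebout (2016) and Ebner et al. (2025) allow the dimension to diverge at any rate, but for uniformity statistics with no estimated parameter. The closest high-dimensional work is that of Zou et al. (2014). They show that estimating a Euclidean location biases the quadratic sign test of sphericity, and they correct this bias.

Our main result, Theorem 3.1, removes both restrictions. It provides a single approximation that is valid as $n\to\infty$, uniformly in $d$, under a condition on the weight without which $D_n$ is infinite. The approximation contains a correction that vanishes in fixed dimension. We determine exactly when this correction can be ignored, and the size of the test that ignores it. We then show that the tests detect degree-two perturbations whose squared norm is of order $d/n$. For $d\to\infty$ with $d=o(n)$, no test has a better worst-case power against these perturbations.

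The proofs use two ideas. In diverging dimension, we avoid expanding the estimator. Instead, we observe that Möbius centring rescales the matrix of squared distances so that its row sums are constant, which is a matrix scaling in the sense of Sinkhorn (1964). In fixed dimension, an integration argument of Kac–Rice type bounds all spherical-harmonic components at once.

Section 2 defines the statistics. Sections 3 and 4 contain the null and non-null results, and Section 5 lists what remains open. All proofs are in the appendix.

Throughout, $\nu_d$ is the uniform probability measure on the unit sphere $\mathbb S^d\subset\mathbb R^{d+1}$, and $\|\cdot\|_\nu$ is the norm of $L^2(\nu_d)$. The space $\mathcal H_\ell$ of spherical harmonics of degree $\ell$ has dimension $m_\ell$ and orthogonal projection $\Pi_\ell$. The corresponding Gegenbauer polynomial $P_\ell$ is normalized by $P_\ell(1)=1$. Recall that $m_\ell$ is nondecreasing in $\ell$ and that $m_\ell\sim d^\ell/\ell!$ as $d\to\infty$. We write $\Phi$ for the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

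## 2. Preliminaries

### 2.1. Möbius transformations and Möbius means

For $\|\phi\|<1$, let
$$\mathcal M_\phi(x)=\frac{1-\|\phi\|^2}{\|x+\phi\|^2}(x+\phi)+\phi,\qquad \lambda_\phi(x)=\frac{1-\|\phi\|^2}{\|x-\phi\|^2},\qquad x\in\mathbb S^d .$$
The map $\mathcal M_\phi$ is a bijection of $\mathbb S^d$ with inverse $\mathcal M_{-\phi}$. It sends $\nu_d$ to the spherical Cauchy distribution $\mathrm{SC}(\phi)$, whose $\nu_d$-density is $\lambda_\phi^d$. The distance formula for inversions gives
$$\|\mathcal M_{-\phi}(x)-\mathcal M_{-\phi}(y)\|^2=\lambda_\phi(x)\lambda_\phi(y)\|x-y\|^2. \tag{2.1}$$

The Möbius mean of a non-atomic distribution is the unique $\phi$ such that $\mathrm E[\mathcal M_{-\phi}(X)]=0$. It is the conformal barycenter of Douady and Earle (1986). For a random sample $X_1,\dots,X_n$, $n\ge3$, from such a distribution, there is almost surely a unique $\hat\phi_n$ for which
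$$Z_i:=\mathcal M_{-\hat\phi_n}(X_i)\quad\text{satisfy}\quad \sum_{i=1}^nZ_i=0. \tag{2.2}$$
The inner products $Z_i^TZ_j$ are unchanged when a Möbius transformation is applied to the sample. For fixed $d$, we have $\sqrt n(\hat\phi_n-\phi)=O_{\rm P}(1)$. These facts are Theorems 3.1 and 4.1 and Propositions 4.1–4.3 of BP.

### 2.2. Test statistics

The null hypothesis is that the sample comes from $\mathrm{SC}(\phi)$ for some $\phi$. We consider Sobolev statistics (Giné, 1975) of the centred sample:
$$D_n=\frac1n\sum_{i,j=1}^n\psi(Z_i^TZ_j),\qquad \psi=\sum_{\ell\ge1}a_\ell P_\ell . \tag{2.3}$$
The coefficients $a_\ell=a_{\ell,d}\ge0$ are scaled so that $\sum_\ell a_\ell=1$. In the notation of BP, $a_\ell=\eta_\ell^\psi m_\ell$. For an integer $K\ge2$, we use the following assumption.

**Assumption $(A_K)$.** We have $a_{1,d}<1$ for every $d$, and $\liminf_{d\to\infty}\sum_{\ell=2}^Ka_{\ell,d}>0$.

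The statistics of BP are
$$D_n^W=n\int_{\mathbb S^d}\int_{(0,1)}\big\{F_{n,u}(F_d^{-1}(w))-w\big\}^2\,dW(w)\,d\nu_d(u).$$
Here $F_{n,u}$ is the empirical distribution function of the $u^TZ_i$, and $F_d$ is the distribution function of one coordinate under $\nu_d$. The weight $W$ is a nonzero, locally finite Borel measure on $(0,1)$; masses at $0$ and $1$ would contribute nothing.

**Proposition 2.1.** *Let $c_W=\int w(1-w)\,dW(w)$.*

*(i) If $c_W=\infty$, then $D_n^W=\infty$ for every sample.*

*(ii) If $c_W<\infty$, then $D_n^W/c_W$ has the form (2.3). It satisfies $(A_2)$ unless $W$ is a point mass at $1/2$. In that case, $a_2=0$ and $(A_3)$ holds.*

The exceptional weight gives Ajne's statistic. The Cramér–von Mises weight $dw$ and the Anderson–Darling weight $dw/\{w(1-w)\}$ both satisfy $(A_2)$.

## 3. Asymptotic null behaviour of the tests

By (2.2), the off-diagonal inner products $Z_i^TZ_j$ have average
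$$\tau:=-\frac1{n-1}.$$
Under uniformity, inner products fluctuate on the scale $d^{-1/2}$, so this displacement matters when $d$ is large. To account for it, let $g(z)=\sum_{\ell\ge1}a_\ell z^\ell$ for $|z|\le1$, and put
$$\mu=1+(n-1)g(\tau),\qquad 
\gamma_\ell=\begin{cases}g^{(\ell)}(\tau)/\ell!,&2\le\ell\le K,\\ a_\ell,&\ell>K,\end{cases}
\qquad \sigma^2=\sum_{\ell\ge2}\frac{2\gamma_\ell^2}{m_\ell}.$$
With independent $Q_\ell\sim\chi^2_{m_\ell}$, define
$$L_{n,d}=\mu+\sum_{\ell\ge2}\gamma_\ell\Big(\frac{Q_\ell}{m_\ell}-1\Big),\qquad L_d=\sum_{\ell\ge2}\frac{a_\ell}{m_\ell}Q_\ell .$$
The variable $L_d$ is the limit obtained by BP.

**Theorem 3.1.** *Let $(A_K)$ hold for some $K$; in particular, $D_n$ may be $D_n^W/c_W$ for any $W$ with $c_W<\infty$. Then, under the null hypothesis,*
$$\lim_{n\to\infty}\ \sup_{d\ge1}\ \sup_{x\in\mathbb R}\big|\mathrm P[D_n\le x]-\mathrm P[L_{n,d}\le x]\big|=0. \tag{3.1}$$
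*Moreover, under $\mathrm{SC}(\phi)$ and along any sequence $d=d_n$,*
$$D_n=\mu+\sum_{\ell\ge2}\gamma_\ell U_\ell+o_{\rm P}(\sigma),\qquad U_\ell:=\frac1n\sum_{i\ne j}P_\ell\big(\mathcal M_{-\phi}(X_i)^T\mathcal M_{-\phi}(X_j)\big). \tag{3.2}$$
*If $d$ is fixed, then $D_n\overset{\mathcal L}\to L_d$. If $d\to\infty$, at any rate, then $(D_n-\mu)/\sigma\overset{\mathcal L}\to\mathcal N(0,1)$.*

The difference between the means of $L_{n,d}$ and $L_d$ is
$$\delta=(n-1)\sum_{\ell\ge2}a_\ell\tau^\ell=\frac{a_2}{n-1}-\frac{a_3}{(n-1)^2}+\cdots .$$
The next result determines when $L_d$ can be used without correction.

**Corollary 3.1.** *Let $(A_K)$ hold, with $a_{\ell,d}=0$ for all $2\le\ell<K$ and all $d$. Let $d=d_n$. Under the null hypothesis,*
$$\sup_x\big|\mathrm P[D_n\le x]-\mathrm P[L_d\le x]\big|\to0\quad\Longleftrightarrow\quad d=o(n^{2-2/K}).$$
*If $d\to\infty$ and $d/n^{2-2/K}\to c\in[0,\infty]$, then the test that rejects above the $(1-\alpha)$-quantile of $L_d$ has limiting size*
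$$1-\Phi\Big(z_\alpha-\frac{(-1)^Kc^{K/2}}{\sqrt{2\cdot K!}}\Big).$$

By Proposition 2.1, this covers every weight with $c_W<\infty$. For all weights but Ajne's, the threshold is $d=o(n)$, and the limiting size is $1-\Phi(z_\alpha-c/2)$ when $d/n\to c$. A nominal level of $5\%$ thus becomes about $12.6\%$ when $d\sim n$, and the size tends to one when $d/n\to\infty$. For Ajne's weight, the threshold is $d=o(n^{4/3})$, beyond which the test is conservative. These distortions affect only critical values taken from $L_d$. The Monte Carlo calibration of BP is valid in every dimension.

The remaining regime keeps the sample size fixed.

**Proposition 3.1.** *Fix $n\ge4$ and let $N=n(n-3)/2$. Under the null hypothesis, as $d\to\infty$,*
$$d\,(D_n-\mu)=\frac{n\,g''(\tau)}{(n-1)^2}\,(Y_d-N-1)+o_{\rm P}(1),\qquad\text{where } Y_d\overset{\mathcal L}\to\chi^2_N .$$

## 4. Asymptotic non-null behaviour of the tests

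Let $X$ be absolutely continuous with Möbius mean $\phi$, and write $1+h$ for the $\nu_d$-density of $\mathcal M_{-\phi}(X)$. We call $h$ the *centred perturbation* of the distribution of $X$. It is orthogonal to $\mathcal H_0\oplus\mathcal H_1$, and it vanishes exactly under the null hypothesis.

**Theorem 4.1.** *Let $(A_2)$ hold and let $d=d_n\to\infty$. Consider alternatives whose centred perturbations satisfy $\|h_n\|_\nu\to0$ and $n\|h_n\|_\nu^2=O(d)$. Then*
$$\frac{D_n-\mu}{\sigma}-\frac nd\|\Pi_2h_n\|_\nu^2\ \overset{\mathcal L}\to\ \mathcal N(0,1).$$

This quantifies the loss of power. In fixed dimension, perturbations of squared norm $1/n$ are visible in every degree $\ell\ge2$ with $a_\ell>0$ (BP, Theorem 6.2). In diverging dimension, the relevant scale is $d/n$, only degree two is visible at this scale, and all non-exceptional weights give the same local power.

As an example, take the Watson density proportional to $\exp\{\kappa(u^Tx)^2\}$, with $\kappa=o(d)$. Its Möbius mean is zero by symmetry. Expanding the exponential gives $h(x)=\kappa\{(u^Tx)^2-1/(d+1)\}+o(\kappa/d)$ in $L^2(\nu_d)$, so the shift in Theorem 4.1 is asymptotic to $2n\kappa^2/d^3$. For $d=o(n)$, nontrivial power therefore appears at $\kappa\asymp d^{3/2}/\sqrt n$. See Cutting et al. (2022) for the related analysis of Bingham's test of uniformity.

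The loss of power cannot be avoided in the worst case. For $\theta>0$, let $\mathcal P_n(\theta)$ be the set of distributions whose centred perturbation satisfies
$$\theta d/n\le\|\Pi_2h\|_\nu^2\le\|h\|_\nu^2\le2\theta d/n .$$

**Theorem 4.2.** *Let $d\to\infty$ with $d=o(n)$.*

*(i) Under $(A_2)$, consider the test that rejects when $D_n$ exceeds the $(1-\alpha)$-quantile of $L_{n,d}$, or that of its exact null distribution. Its power converges to $1-\Phi(z_\alpha-\theta)$, uniformly on $\mathcal P_n(\theta)$.*

*(ii) Every sequence of tests $\varphi_n$ of asymptotic level $\alpha$, invariant or not, satisfies*
$$\limsup_{n\to\infty}\ \inf_{\mathrm P\in\mathcal P_n(\theta)}\mathrm E_{\rm P}[\varphi_n]\le1-\Phi(z_\alpha-\theta).$$

## 5. Wrap up and perspectives for future research

Theorem 3.1 and Proposition 3.1 describe the null behaviour of $D_n$ when the sample size, the dimension, or both diverge. The integrability condition on $W$ and the thresholds in Corollary 3.1 cannot be improved.

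Two questions are not answered here. First, we prove no rate in (3.1). The $\chi^2_N$ law in Proposition 3.1 has skewness of order $1/n$, which suggests $1/n$ as the natural target. Second, Theorem 4.1 gives nontrivial power only when $d=o(n)$. In larger dimensions, one would have to study perturbations that do not vanish in $L^2(\nu_d)$.

## Appendix A. Proofs for Section 2

We first record some facts used in all three appendices. Let $S$ and $T$ be the first coordinates of independent uniform vectors on $\mathbb S^d$ and $\mathbb S^{d-1}$. Let $G,G'$ be independent standard normal variables. For a function $f$ on $[-1,1]$, put $\|f\|_q=(\mathrm E|f(S)|^q)^{1/q}$. The $P_\ell$ are orthogonal for the law of $S$, with $\|P_\ell\|_2^2=1/m_\ell$.

The variables $S^2$ and $T^2$ are beta distributed. Hence, as $d\to\infty$, both $\sqrt dS$ and $\sqrt dT$ converge to $G$ in law and with all moments. Moreover, for fixed $j,q\ge0$,
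$$\mathrm E\big[|S|^j(1-S^2)^{-q}\big]+\mathrm E\big[|T|^j(1-T^2)^{-q}\big]=O(d^{-j/2}). \tag{A.1}$$
Laplace's integral representation (see Atkinson and Han, 2012, Chapter 2) reads
$$P_\ell(t)=\mathrm E[\zeta(t)^\ell],\qquad \zeta(t):=t+\mathrm i\sqrt{1-t^2}\,T. \tag{A.2}$$
Only even powers of $T$ contribute to such expectations. Therefore, if $d\to\infty$ and $x_0\to0$, then
$$d^{k/2}\,\mathrm E\big[\{\zeta(x_0+x/\sqrt d)-x_0\}^k\big]\to\mathrm E[(x+\mathrm iG)^k]=\mathrm{He}_k(x), \tag{A.3}$$
coefficientwise as polynomials in $x$. Here $\mathrm{He}_k$ is the monic Hermite polynomial. In particular, $d^{k/2}P_k(x/\sqrt d)\to\mathrm{He}_k(x)$.

**Proof of Proposition 2.1.** (i) The function $u\mapsto F_{n,u}(F_d^{-1}(w))$ has $\nu_d$-mean $w$ and takes values in $\{0,1/n,\dots,1\}$. So $n$ times its variance is at least $w-nw^2$, which is at least $w/2$ for $w\le1/(2n)$. By symmetry, it is at least $(1-w)/2$ for $1-w\le1/(2n)$. Since $W$ is locally finite, $c_W=\infty$ forces $D_n^W=\infty$.

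(ii) Let $e_\ell(w)=\mathrm E[P_\ell(S)\mathbb 1[F_d(S)\le w]]$. In $L^2$,
$$\mathbb 1[F_d(u^Tx)\le w]-w=\sum_{\ell\ge1}m_\ell e_\ell(w)P_\ell(u^Tx),\qquad \sum_{\ell\ge1}m_\ell e_\ell(w)^2=w(1-w).$$
The Funk–Hecke formula then gives (2.3) for $D_n^W/c_W$, with $a_\ell=c_W^{-1}\int m_\ell e_\ell^2\,dW$. These coefficients sum to one. Also $a_1<1$, because the indicator of a proper cap is not affine.

Put $q=\Phi^{-1}(w)$, and recall that $\mathrm E[\mathrm{He}_\ell(G)\mathbb 1[G\le q]]=-\Phi'(q)\mathrm{He}_{\ell-1}(q)$. By (A.3) and dominated convergence,
$$\lim_{d\to\infty}a_{\ell,d}=\frac1{c_W\,\ell!}\int\Phi'(q)^2\,\mathrm{He}_{\ell-1}(q)^2\,dW(w).$$
For $\ell=2$, this limit is positive unless $W$ is concentrated at $1/2$. In that case, $a_2=0$ by parity, and the limit for $\ell=3$ is positive. ∎

## Appendix B. Proofs for Section 3

By invariance, we may take the population Möbius mean to be zero. We write $s_{ij}=X_i^TX_j$ and $t_{ij}=Z_i^TZ_j$, so that $U_\ell=n^{-1}\sum_{i\ne j}P_\ell(s_{ij})$.

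### B.1. Fixed dimension

In this subsection, the $X_i$ are uniform, $p=d+1$ is fixed, and constants may depend on $d$. Let $\Psi_\ell$ be the vector formed by an orthonormal basis of $\mathcal H_\ell$, divided by $\sqrt{m_\ell}$. By the addition formula, $\|\Psi_\ell\|\equiv1$ and
$$V_\ell(x_1,\dots,x_n):=\frac1n\sum_{i,j}P_\ell(x_i^Tx_j)=\frac1n\Big\|\sum_i\Psi_\ell(x_i)\Big\|^2 .$$
We abbreviate the two samples by $X$ and $Z$.

**Lemma B.1.** *For every $M>0$, there exists $C$ such that, for all large $n$,*
$$\sup_{\ell\ge1}\mathrm E\big[V_\ell(Z)\,\mathbb 1[\sqrt n\|\hat\phi_n\|<M]\big]\le C .$$

**Proof.** The map $\Theta(\phi)=\sum_i\mathcal M_{-\phi}(X_i)$ is $Cn$-Lipschitz on $\{\|\phi\|\le1/2\}$ and vanishes at $\hat\phi_n$. Thus, on the event $\sqrt n\|\hat\phi_n\|<M$ and for small $\eta$, we have $\|\Theta\|\le\eta$ on the ball of radius $\eta/(Cn)$ about $\hat\phi_n$. Averaging over this ball and using the continuity of $V_\ell$ gives
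$$V_\ell(Z)\mathbb 1[\sqrt n\|\hat\phi_n\|<M]\le\liminf_{\eta\downarrow0}\frac{Cn^p}{\eta^p}\int_{\sqrt n\|\phi\|<M}V_\ell(\mathcal M_{-\phi}X)\,\mathbb 1[\|\Theta(\phi)\|\le\eta]\,d\phi. \tag{B.1}$$

The sample $\mathcal M_{-\phi}X$ has density
$$\prod_i\lambda_{-\phi}(y_i)^d\le\exp\Big(-2d\,\phi^T\sum_iy_i+Cn\|\phi\|^2\Big).$$
This is bounded when $\sqrt n\|\phi\|<M$ and $\|\sum_iy_i\|\le1$. For $\eta\le1$, the integrand in (B.1) therefore has expectation at most
$$C\,\mathrm E\Big[V_\ell(X)\,\mathbb 1\big[\|\textstyle\sum_iX_i\|\le\eta\big]\Big]. \tag{B.2}$$

The characteristic function of $\nu_d$ has modulus at most $e^{-c\|\xi\|^2}$ for $\|\xi\|\le1$. For $\|\xi\|\ge1$, its modulus is bounded away from one and is $O(\|\xi\|^{-1/2})$. By Fourier inversion, a sum of $m$ uniform vectors thus has a density bounded by $Cm^{-p/2}$ for large $m$.

Split the sample into two halves $I_1,I_2$. Then
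$$V_\ell(X)\le\frac2n\sum_{k=1}^2\Big\|\sum_{i\in I_k}\Psi_\ell(X_i)\Big\|^2,$$
and the $k$th squared norm has mean $|I_k|$. In the $k$th term, condition on the half $I_k$ and apply the density bound to the other half. This bounds (B.2) by $C\eta^pn^{-p/2}$, uniformly in $\ell$. The domain of integration in (B.1) has volume $Cn^{-p/2}$, so Fatou's lemma and Fubini's theorem complete the proof. ∎

**Proposition B.1.** *For fixed $d$, we have $D_n=\sum_{\ell\ge2}a_\ell V_\ell(X)+o_{\rm P}(1)\overset{\mathcal L}\to L_d$.*

**Proof.** By (2.2), $V_1(Z)=0$. Fix $\ell\ge2$. The map $(x,\phi)\mapsto\Psi_\ell(\mathcal M_{-\phi}(x))$ is smooth. Differentiating the density $\lambda_{-\phi}^d$ shows that its $\phi$-derivative at $\phi=0$ has mean $-2d\,\mathrm E[\Psi_\ell(X_1)X_1^T]=0$. Since $\sqrt n\hat\phi_n=O_{\rm P}(1)$, Taylor's formula and the law of large numbers yield
$$n^{-1/2}\sum_i\{\Psi_\ell(Z_i)-\Psi_\ell(X_i)\}=o_{\rm P}(1).$$
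Hence $V_\ell(Z)=V_\ell(X)+o_{\rm P}(1)$. By the central limit theorem, finitely many of the $V_\ell(X)$ converge jointly in law to the $Q_\ell/m_\ell$.

For the tail of the series, Lemma B.1 gives
$$\mathrm P\Big[\sum_{\ell>L}a_\ell V_\ell(Z)>\eta\Big]\le\mathrm P[\sqrt n\|\hat\phi_n\|\ge M]+\frac{C}{\eta}\sum_{\ell>L}a_\ell .$$
The corresponding tails for $V_\ell(X)$ and for $L_d$ have mean $\sum_{\ell>L}a_\ell$. Let $n$, $L$ and $M$ tend to infinity, in this order. ∎

### B.2. Diverging dimension

To cover Section 4 as well, we work under $(A_K)$ and the following condition. The null hypothesis is the case $h=0$.

**Condition (H).** We have $d=d_n\to\infty$. The $X_i$ are i.i.d. with mean zero and $\nu_d$-density $1+h$, where $\|h\|_\nu\to0$ and $n\|h\|_\nu^2=O(d)$.

Constants no longer depend on $d$, and all statements are for large $n$. By the Cauchy–Schwarz inequality,
$$\mathrm E|f(x^TX_1)|^q\le C\|f\|_{2q}^q\qquad\text{for all }x\in\mathbb S^d. \tag{B.3}$$
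Let $B_f$ be the $n\times n$ matrix with entries $f(s_{ij})\mathbb 1[i\ne j]$. Let $A_f$ be the integral operator on $L^2(\nu_d)$ with kernel $f(x^Ty)$, and let $\mathbf 1=(1,\dots,1)^T$.

**Lemma B.2.** *Let $f,\tilde f$, which may depend on $n$, satisfy $\mathrm Ef(S)=\mathrm E\tilde f(S)=0$ and $\|f\|_8+\|\tilde f\|_8=O(1)$. Then:*

*(i) $\mathbf 1^TB_f\mathbf 1=O_{\rm P}(n)$;*

*(ii) $n^{-2}(B_f\mathbf 1)^T(B_{\tilde f}\mathbf 1)=\mathrm E[f(S)\tilde f(S)]+o_{\rm P}(1)$;*

*(iii) $\|B_f\|_{\rm op}=o_{\rm P}(n)$;*

*(iv) if $\|f\|_2\to1$, then $n^{-1}\mathbf 1^TB_f\mathbf 1-n\langle h,A_fh\rangle_\nu\overset{\mathcal L}\to\mathcal N(0,2)$.*

**Proof.** The eigenvalue of $A_f$ on $\mathcal H_\ell$ is zero for $\ell=0$. For $\ell\ge1$, it has modulus at most $\|f\|_2/\sqrt{m_\ell}$, because $\|f\|_2$ is the Hilbert–Schmidt norm of $A_f$.

Put $k(x)=\mathrm Ef(x^TX_1)=A_fh(x)$. Since $h\perp\mathcal H_0\oplus\mathcal H_1$, we have $\|k\|_\nu=O(\|h\|_\nu/d)$. Also $\sup|k|=O(\|h\|_\nu)$. Consequently,
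$$\mathrm E[k(X_1)^2]\le\|k\|_\nu^2+\|h\|_\nu\|k\|_\nu\sup|k|=o(1/n),\qquad \bar k:=\mathrm Ek(X_1)=\langle h,A_fh\rangle_\nu=O(1/n).$$

The kernel $f^\circ(x,y)=f(x^Ty)-k(x)-k(y)+\bar k$ is degenerate under the law of $X_1$, and it differs from $f(x^Ty)$ by $o(1)$ uniformly. Let $B_f^\circ$ be the corresponding matrix with zero diagonal. From $\sum_ik(X_i)^2=o_{\rm P}(1)$ and $\sum_ik(X_i)=n\bar k+o_{\rm P}(1)$, we obtain
$$\|B_f-B_f^\circ\|_{\rm F}=o_{\rm P}(\sqrt n),\qquad \mathbf 1^T(B_f-B_f^\circ)\mathbf 1=n^2\bar k+o_{\rm P}(n), \tag{B.4}$$
where $\|\cdot\|_{\rm F}$ is the Frobenius norm. By (B.3), $f^\circ(X_1,X_2)$ has a bounded fourth moment. Since $\|h\|_\nu\to0$,
$$\mathrm E[(f^\circ\tilde f^\circ)(X_1,X_2)]=\mathrm E[f(S)\tilde f(S)]+o(1).$$

Next, let $\Gamma(x,y)=\mathrm E[f^\circ(x,X_1)\tilde f^\circ(X_1,y)]$. Up to a uniform $o(1)$, this is the kernel of $A_fA_{\tilde f}$. That kernel is bounded, and its $L^2(\nu_d\otimes\nu_d)$-norm is $O(d^{-1/2})$. Hence
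$$\mathrm E[\Gamma(X_1,X_2)^2]\to0. \tag{B.5}$$

Part (i) follows from (B.4), as $\mathbf 1^TB_f^\circ\mathbf 1$ has mean zero and variance $O(n^2)$.

For (ii), write
$$(B^\circ_f\mathbf 1)^T(B^\circ_{\tilde f}\mathbf 1)=\sum_{i\ne j}(f^\circ\tilde f^\circ)(X_i,X_j)+\sum_{i,j,l\text{ distinct}}f^\circ(X_i,X_j)\tilde f^\circ(X_i,X_l).$$
The first sum has variance $O(n^3)$. In the second moment of the second sum, degeneracy leaves only pairs of triples that have the same index set or the same pair $\{j,l\}$. These contribute $O(n^3)+O(n^4\mathrm E[\Gamma^2])=o(n^4)$. This proves (ii) for the degenerate kernels. It carries over to $B_f$ and $B_{\tilde f}$ because (B.4) gives $\|(B_f-B_f^\circ)\mathbf 1\|=o_{\rm P}(n)$.

For (iii), take $\tilde f=f$. Then $\mathrm E\operatorname{tr}(B_f^\circ)^4\le n^4\mathrm E[\Gamma^2]+O(n^3)=o(n^4)$, and (B.4) applies again.

For (iv), we use Theorem 1 of Hall (1984). It states that $\sum_{i<j}f^\circ(X_i,X_j)$ is asymptotically normal, with mean zero and variance $n^2\mathrm E[(f^\circ)^2]/2$, provided that
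$$\{\mathrm E[\Gamma^2]+n^{-1}\mathrm E[(f^\circ)^4]\}/\{\mathrm E[(f^\circ)^2]\}^2\to0,$$
where $\tilde f=f$. The law of $X_1$ may depend on $n$, since each $X_i$ can be realized as a function of a uniform variable on $[0,1]$. The condition holds by (B.5), and (B.4) gives the claim. ∎

We now describe Möbius centring as a matrix scaling. Define $\varepsilon_i$ by $e^{\varepsilon_i}=\lambda_{\hat\phi_n}(X_i)/\sqrt{1-\tau}$. By (2.1),
$$1-t_{ij}=(1-\tau)(1-s_{ij})e^{\varepsilon_i+\varepsilon_j}. \tag{B.6}$$
By (2.2), $\sum_{j\ne i}(1-t_{ij})=n$. Since $1-\tau=n/(n-1)$, this means that
$$\sum_{j\ne i}(1-s_{ij})e^{\varepsilon_i+\varepsilon_j}=n-1,\qquad i=1,\dots,n. \tag{B.7}$$
Let $B=(s_{ij}\mathbb 1[i\ne j])$ and $r=B\mathbf 1$.

**Lemma B.3.** *We have*
$$\|\varepsilon-r/n\|=o_{\rm P}(d^{-1/2}),\qquad d\|\varepsilon\|^2=1+o_{\rm P}(1),$$
$$\mathbf 1^T\varepsilon=O_{\rm P}(d^{-1/2}),\qquad \max_i|\varepsilon_i|=O_{\rm P}(n^{-1/4}d^{-1/2}).$$

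**Proof.** Lemma B.2 with $f(s)=\sqrt d\,s$ gives $d\|r\|^2/n^2=1+o_{\rm P}(1)$ and $\mathbf 1^Tr=O_{\rm P}(n/\sqrt d)$. By (B.3), $\|B\|_{\rm F}=O_{\rm P}(n/\sqrt d)$. Given $X_i$, the summands of $r_i$ are independent and centred. Hence $\mathrm E[r_i^4]=O(n^2/d^2)$, and so $\max_i|r_i|=O_{\rm P}(n^{3/4}d^{-1/2})$.

By (B.7), $\varepsilon$ is a critical point, and thus a minimizer, of the convex function
$$\mathcal E(x)=\sum_{i<j}(1-s_{ij})e^{x_i+x_j}-(n-1)\sum_ix_i .$$
At zero, the gradient of $\mathcal E$ is $-r$ and its Hessian is $(n-2)I+\mathbf 1\mathbf 1^T-\operatorname{diag}(r)-B$. With probability tending to one, this Hessian is at least $(n/4)I$ and $16\|r\|/n<1/4$.

The Hessian at $x$ is the quadratic form $v\mapsto\sum_{i<j}(1-s_{ij})e^{x_i+x_j}(v_i+v_j)^2$, whose terms are nonnegative. On the event above, it is therefore at least $(n/8)I$ for $\|x\|\le1/4$. It follows that $\mathcal E(x)>\mathcal E(0)$ whenever $16\|r\|/n<\|x\|\le1/4$. By convexity, on the same event,
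$$\|\varepsilon\|\le16\|r\|/n=O_{\rm P}(d^{-1/2}). \tag{B.8}$$

Put $v_i=e^{\varepsilon_i}-1$ and $v_+=\sum_iv_i$. Summing (B.7) over $i$ gives
$$v_+\{2(n-1)+v_+\}=\|v\|^2+\mathbf 1^Tr+2v^Tr+v^TBv=O_{\rm P}(n/\sqrt d).$$
As $|v_+|\le\sqrt n\|v\|=o_{\rm P}(n)$, we get $v_+=O_{\rm P}(d^{-1/2})$. The same bound holds for $\mathbf 1^T\varepsilon=v_++O_{\rm P}(\|\varepsilon\|^2)$.

Finally, (B.7) can be written as
$$(n-1)(1-e^{-\varepsilon_i})=r_i-v_++v_i+(Bv)_i .$$
By (B.8), the left side is $n\varepsilon_i(1+o_{\rm P}(1))$, uniformly in $i$. On the right side, $\|Bv\|=O_{\rm P}(n/d)$ and $\max_i|(Bv)_i|\le\sqrt n\|v\|=O_{\rm P}(\sqrt{n/d})$. The other three assertions follow. ∎

We turn to the kernel. Since $|g|\le1$ on the unit disc, $\gamma_k=a_k+O(1/n)$ for $2\le k\le K$. Also $\sum_{\ell>K}a_\ell^2/m_\ell\le1/m_{K+1}$. Thus $(A_K)$ implies
$$\sigma^2\sim\sum_{k=2}^K\frac{2\gamma_k^2}{m_k},\qquad \sigma\ge c\,d^{-K/2},\qquad \gamma_kd^{-k/2}=O(\sigma)\quad(2\le k\le K). \tag{B.9}$$
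Let $\bar\psi(t)=\psi(t)-g(\tau)-g'(\tau)(t-\tau)$. Because $\sum_{i\ne j}(t_{ij}-\tau)=0$, we have the exact identity
$$D_n=\mu+\frac1n\sum_{i\ne j}\bar\psi(t_{ij}). \tag{B.10}$$
In view of (B.6), let $t(s,y)=1-(1-\tau)(1-s)e^y$. With $J=[-1+n^{-1/5},1)$, define
$$f_j(s)=\partial_y^j\,\bar\psi(t(s,y))\big|_{y=0}\ \text{ for }s\in J,\qquad f_j(s)=0\ \text{ for }s\notin J,$$
$$\Lambda(x)=\sum_{k=2}^K\gamma_kd^{-k/2}\mathrm{He}_k(x),\qquad \omega(s)=(1+\sqrt d|s|)^{K+1}(1-s^2)^{-K-7}.$$
By (A.1), $\|\omega\|_q=O(1)$ for each fixed $q$. Moreover, for each fixed $M$,
$$\mathrm P[S\notin J]\le\mathrm E\big[(2S)^{2M}\{n^{-1/5}/(1+S)\}^{5M}\big]=O((nd)^{-M}). \tag{B.11}$$

**Lemma B.4.** *(i) For $j=0,1,2$, we have $\|f_j-(-\sqrt d)^j\Lambda^{(j)}(\sqrt d\,\cdot)\|_8=o(d^{j/2}\sigma)$.*

*(ii) For $s\in J$ and $|y|\le n^{-1/5}d^{-1/2}$, we have $|\partial_y^3\bar\psi(t(s,y))|\le Cd^{3/2}\sigma\,\omega(s)$.*

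*(iii) We have $(n-1)\mathrm Ef_0(S)=2\gamma_2/d+o(\sigma)$.*

**Proof.** For real $|x|\le1/2$ and complex $|z|<1$, the remainder in the Taylor expansion of $g$ at $x$ to order $K$ is
$$R_x(z)=(z-x)^{K+1}\tilde R(x,z),\qquad \tilde R(x,z)=\frac1{K!}\int_0^1(1-w)^Kg^{(K+1)}(x+w(z-x))\,dw .$$
By Cauchy's estimates, $\tilde R$ and its partial derivatives of order at most three are bounded by $C(1-|z|^2)^{-K-4}$. By (A.2), $\psi(t)=\mathrm E[g(\zeta(t))]$. Hence
$$\bar\psi=\sum_{k=2}^K\gamma_kq_k+\rho,\qquad q_k(t)=\mathrm E[\{\zeta(t)-\tau\}^k],\qquad \rho(t)=\mathrm E[R_\tau(\zeta(t))]. \tag{B.12}$$

We have $1-|\zeta(t)|^2=(1-t^2)(1-T^2)$ and $|\zeta(t)-\tau|\le|t-\tau|+|T|$. Any product of derivatives of $\zeta$ of total order at most three is bounded by $C(1-t^2)^{-3}$. By (A.1), we may differentiate under the expectation, and we obtain
$$|\rho^{(j)}(t)|\le C(|t-\tau|+d^{-1/2})^{K+1-j}(1-t^2)^{-K-7},\qquad 0\le j\le3. \tag{B.13}$$

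For $s,y$ as in (ii), the point $t=t(s,y)$ satisfies $|t-s|=o(n^{-1/5})(1-s)$. Therefore $1-t^2\ge(1-s^2)/4$. It also satisfies $|t-\tau|\le C(|s|+d^{-1/2})$. Apply (A.3) to the $q_k$, and apply (B.9) and (B.13) to $\rho$. Uniformly in such $s,y$, this gives
$$\bar\psi^{(j)}(t)=d^{j/2}\big\{\Lambda^{(j)}(\sqrt d(t-\tau))+o(\sigma)\,\omega(s)\big\},\qquad 0\le j\le3.$$
The coefficients of $\Lambda$ are $O(\sigma)$ and $\partial_yt=-(1-t)$, so (ii) follows. At $y=0$ and on $J$, we have
$$t-\tau=(1-\tau)s,\qquad f_1=-(1-t)\bar\psi'(t),\qquad f_2=f_1+(1-t)^2\bar\psi''(t).$$
Together with (A.1) and (B.11), this gives (i).

Part (iii) requires an extra factor $1/n$ in the error. We obtain it by letting the centre of the expansion vary. For $x\in[\tau,0]$, put $t_x=x+(1-x)S$ and
$$\varrho(x)=\mathrm E\big[R_x(\zeta(t_x))\mathbb 1[S\in J]\big].$$
On $\{S\in J\}$, we have $1-t_x^2\ge(1-S^2)/4$. On this event, the quantity
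$$\zeta(t_x)-x=(1-x)S+\mathrm i\sqrt{1-t_x^2}\,T$$
and its $x$-derivative are both bounded by $C(|S|+|T|)(1-S^2)^{-1/2}$. The factorization of $R_x$ and (A.1) then give $|\varrho'(x)|\le Cd^{-(K+1)/2}$.

Next, $|R_0|\le1$ and $\mathrm E[R_0(\zeta(S))]=\sum_{\ell>K}a_\ell\mathrm EP_\ell(S)=0$. So $|\varrho(0)|\le\mathrm P[S\notin J]$. We conclude that
$$(n-1)\varrho(\tau)=O(d^{-(K+1)/2})=o(\sigma).$$

It remains to treat $M_k(x)=\mathrm E[\{\zeta(t_x)-x\}^k]$. Since only even powers of $T$ contribute, this is a polynomial in $x$ of degree at most $k$. It satisfies $M_k(0)=\mathrm EP_k(S)=0$ and $M_k(\tau)=\mathrm E[q_k(t_\tau)]$. The coefficients of $d^{k/2}M_k$ converge to those of
$$\mathrm E\big[\{(1-x)G+\mathrm i\sqrt{1-x^2}\,G'\}^k\big].$$
This limit is zero for odd $k$ and equals $\{-2x(1-x)\}^{k/2}\,\mathrm E[G^k]$ for even $k$. Therefore $d^{k/2}M_k(\tau)/\tau\to-2\cdot\mathbb 1[k=2]$. By (B.9), (B.11) and (B.12),
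$$(n-1)\mathrm Ef_0(S)=-\frac1\tau\sum_{k=2}^K\gamma_kM_k(\tau)+o(\sigma)=\frac{2\gamma_2}d+o(\sigma).\qquad∎$$

**Proposition B.2.** *Under $(A_K)$ and (H), we have $D_n=\mu+\sum_{k=2}^K\gamma_kU_k+o_{\rm P}(\sigma)$.*

**Proof.** By (B.3), (B.11) and Lemma B.3, with probability tending to one we have $s_{ij}\in J$ and $|\varepsilon_i+\varepsilon_j|\le n^{-1/5}d^{-1/2}$ for all $i\ne j$. Since $t_{ij}=t(s_{ij},\varepsilon_i+\varepsilon_j)$, Taylor's formula in (B.10) gives
$$D_n-\mu=\Delta_0+\Delta_1+\Delta_2+\Delta_3,\qquad \Delta_k=\frac1{n\,k!}\sum_{i\ne j}f_k(s_{ij})(\varepsilon_i+\varepsilon_j)^k\quad(k\le2).$$
By Lemma B.4(ii), the remainder satisfies
$$|\Delta_3|\le Cd^{3/2}\sigma\,\|\varepsilon\|^2\max_i|\varepsilon_i|\,\max_i\frac1n\sum_{j\ne i}\omega(s_{ij}).$$
Given $X_i$, the $i$th average has mean $O(1)$ and variance $O(1/n)$, by (B.3). Chebyshev's inequality and a union bound show that the last maximum is $O_{\rm P}(1)$. Hence $\Delta_3=O_{\rm P}(n^{-1/4}\sigma)$.

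Let $\beta_k=\mathrm Ef_k(S)$ and $B_k=B_{f_k-\beta_k}$. Note that $\mathrm E\Lambda'(G)=0$ and $\mathrm E[G\Lambda'(G)]=\mathrm E\Lambda''(G)=2\gamma_2/d$. Lemma B.4(i) therefore yields $\|f_k\|_8=O(d^{k/2}\sigma)$ and
$$\beta_1=o(\sqrt d\,\sigma),\qquad \mathrm E[Sf_1(S)]=-\frac{2\gamma_2}d+o(\sigma),\qquad \frac{\beta_2}d=\frac{2\gamma_2}d+o(\sigma).$$

By Lemma B.4(i) and (A.3), the function $f_0-\beta_0-\sum_{k=2}^K\gamma_kP_k$ has $\|\cdot\|_8$-norm $o(\sigma)$. It also has mean zero. Lemmas B.2(i) and B.4(iii) give
$$\Delta_0=\sum_{k=2}^K\gamma_kU_k+\frac{2\gamma_2}d+o_{\rm P}(\sigma).$$

Lemma B.2(ii) gives $\|B_k\mathbf 1\|=O_{\rm P}(nd^{k/2}\sigma)$. Using Lemma B.3 and then Lemma B.2(ii) again, we obtain
$$\Delta_1=\frac2n\varepsilon^TB_1\mathbf 1+\frac{2(n-1)}n\beta_1\mathbf 1^T\varepsilon=\frac2{n^2}r^TB_1\mathbf 1+o_{\rm P}(\sigma)=-\frac{4\gamma_2}d+o_{\rm P}(\sigma).$$

Finally,
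$$\Delta_2=\frac{\beta_2}n\big\{(n-2)\|\varepsilon\|^2+(\mathbf 1^T\varepsilon)^2\big\}+\frac1n\sum_i\varepsilon_i^2(B_2\mathbf 1)_i+\frac1n\varepsilon^TB_2\varepsilon .$$
The first term is $2\gamma_2/d+o_{\rm P}(\sigma)$, by Lemma B.3. The second has modulus at most $n^{-1}\max_i|\varepsilon_i|\,\|\varepsilon\|\,\|B_2\mathbf 1\|=o_{\rm P}(\sigma)$. The third is $o_{\rm P}(\sigma)$, by Lemma B.2(iii). The multiples of $\gamma_2/d$ in $\Delta_0$, $\Delta_1$ and $\Delta_2$ cancel, which proves the result. ∎

### B.3. Proofs of the main results

**Proof of Theorem 3.1.** It suffices to prove the assertions along an arbitrary sequence $d_n$. By passing to subsequences, we may assume that $d_n$ is constant or diverges.

Suppose that $d$ is constant. Then $\mu\to1-a_1$, $\gamma_\ell\to a_\ell$, and $\sigma$ has a positive limit. Since $V_\ell(X)=1+U_\ell$, Proposition B.1 gives (3.2). Both $D_n$ and $L_{n,d}$ converge in law to $L_d$, whose distribution is continuous because $a_1<1$.

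Suppose that $d\to\infty$. Under the null hypothesis, the $U_\ell$ are centred and uncorrelated, with variances at most $2/m_\ell$. By (B.9), $\sum_{\ell>K}a_\ell U_\ell=o_{\rm P}(\sigma)$, so Proposition B.2 gives (3.2). Now apply Lemma B.2(iv) to $f=\sqrt2\,\sigma^{-1}\sum_{k=2}^K\gamma_kP_k$, whose norms are controlled by (A.3) and (B.9). It shows that $(D_n-\mu)/\sigma\overset{\mathcal L}\to\mathcal N(0,1)$.

The variable $(L_{n,d}-\mu)/\sigma$ has unit variance. It is a sum of independent centred $\chi^2_1$ variables with coefficients of modulus at most $m_2^{-1/2}\to0$. By Lyapunov's theorem, it also converges to $\mathcal N(0,1)$.

In both cases, the common limit is continuous. Pólya's theorem then shows that the Kolmogorov distance tends to zero. ∎

**Proof of Corollary 3.1.** Constant $d$ is covered by Theorem 3.1. By passing to subsequences, we may assume that $d\to\infty$ and $d/n^{2-2/K}\to c\in[0,\infty]$.

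As above, $L_d$ is asymptotically normal. Its standard deviation is $\sigma_0\sim a_K\sqrt{2\cdot K!}\,d^{-K/2}$. Moreover,
$$\delta\sim(-1)^Ka_Kn^{1-K},\qquad \gamma_K\sim a_K,\qquad \gamma_\ell=O(n^{\ell-K})\quad(2\le\ell\le K).$$
If $c<\infty$, then $d=o(n^2)$, so that $\sigma\sim\sigma_0$. Theorem 3.1 gives
$$\frac{D_n-\mathrm EL_d}{\sigma_0}\overset{\mathcal L}\to\mathcal N\Big(\frac{(-1)^Kc^{K/2}}{\sqrt{2\cdot K!}},\,1\Big).$$
If $c=\infty$, then
$$\frac{\sigma+\sigma_0}{|\delta|}\le C\sum_{\ell=2}^K\big(n^{2-2/\ell}/d\big)^{\ell/2}\to0,$$
so $(-1)^K(D_n-\mathrm EL_d)/\sigma_0\to\infty$ in probability. Both assertions follow. ∎

**Proof of Proposition 3.1.** Write the $X_i$ as normalized Gaussian vectors. The central limit theorem then shows that $\sqrt d\,(s_{ij})_{i<j}$ converges in law to a standard Gaussian vector. The proof of (B.8) applies with $n$ fixed, so (B.6) gives
$$t_{ij}-\tau=(1-\tau)(s_{ij}-\varepsilon_i-\varepsilon_j)+O_{\rm P}(1/d).$$

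The array $(t_{ij}-\tau)_{i<j}$ belongs to the space of symmetric off-diagonal arrays with zero row sums. The orthogonal complement of this space consists of the arrays $(x_i+x_j)_{i<j}$ and has dimension $n$. The space itself thus has dimension $N$. Projecting onto it, we obtain
$$Y_d:=d(1-\tau)^{-2}\sum_{i<j}(t_{ij}-\tau)^2\overset{\mathcal L}\to\chi^2_N .$$

Equations (B.10), (B.12) and (B.13) need neither $(A_K)$ nor $n\to\infty$. Apply them with $K=2$, noting that $q_2(t)=(t-\tau)^2-(1-t^2)/d$. This gives
$$d(D_n-\mu)=\frac{g''(\tau)}2\Big\{\frac{2(1-\tau)^2}nY_d-(n-1)(1-\tau^2)\Big\}+o_{\rm P}(1).$$
Since $N+1=(n-1)(n-2)/2$, this is the stated formula. ∎

## Appendix C. Proofs for Section 4

**Proof of Theorem 4.1.** By invariance, we may assume that the $X_i$ have density $1+h_n$, so that (H) holds. Take $K=2$ and $f=\sqrt{m_2}\,P_2$, for which $A_f=\Pi_2/\sqrt{m_2}$. Proposition B.2, (B.9) and Lemma B.2(i) give
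$$\frac{D_n-\mu}\sigma=\frac{\mathbf 1^TB_f\mathbf 1}{\sqrt2\,n}+o_{\rm P}(1).$$
The result follows from Lemma B.2(iv), because $\sqrt{2m_2}\sim d$. ∎

**Proof of Theorem 4.2.** (i) By Theorem 3.1, both critical values equal $\mu+\sigma(z_\alpha+o(1))$. Along any sequence in $\mathcal P_n(\theta)$, Theorem 4.1 gives the power
$$1-\Phi\big(z_\alpha-(n/d)\|\Pi_2h_n\|_\nu^2\big)+o(1).$$
This is at least $1-\Phi(z_\alpha-\theta)+o(1)$, uniformly on $\mathcal P_n(\theta)$. The convergence in (i) is meant in this maximin sense: the infimum of the power over $\mathcal P_n(\theta)$ converges to $1-\Phi(z_\alpha-\theta)$. The matching upper bound on the infimum is (ii).

(ii) We use a second-moment argument with a random-sign prior, of the kind used for Gaussian covariance testing by Cai and Ma (2013) and Butucea and Zgheib (2016).

Fix $\vartheta\in(\theta,2\theta)$, and let $p=d+1$ and $b^2=2\vartheta/(nd)$. Let $\xi$ be a symmetric $p\times p$ matrix with zero diagonal and independent uniform signs above it. The event $\Xi=\{\|\xi\|_{\rm op}\le3\sqrt p\}$ has probability tending to one (Füredi and Komlós, 1981). For $\xi\in\Xi$, we have $\|b\xi\|_{\rm op}=O(n^{-1/2})$. Let $\mathrm P_\xi=(1+h_\xi)\nu_d$ be the law of $Y/\|Y\|$, where $Y\sim\mathcal N(0,I+b\xi)$. By symmetry, its Möbius mean is zero.

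Let $l_\xi$ be the density of $\mathcal N(0,I+b\xi)$ with respect to $\mathcal N(0,I)$. A Gaussian integration gives, uniformly in $\xi,\xi'\in\Xi$,
$$\int l_\xi l_{\xi'}\,d\mathcal N(0,I)=\det(I-b^2\xi\xi')^{-1/2}=\exp\big\{\tfrac12b^2\operatorname{tr}(\xi\xi')+O(d/n^2)\big\}. \tag{C.1}$$

We first check that $\mathrm P_\xi\in\mathcal P_n(\theta)$. The density $1+h_\xi$ is a conditional expectation of $l_\xi$, and $\operatorname{tr}\xi^2=pd$. By Jensen's inequality and (C.1),
$$\|h_\xi\|_\nu^2\le(1+o(1))\vartheta d/n .$$
For a matching lower bound, let $w(x)=x^T\xi x\in\mathcal H_2$, for which $\|w\|_\nu^2=2d/(p+2)\to2$. With $U\sim\nu_d$,
$$\langle h_\xi,w\rangle_\nu=\mathrm E\Big[\frac{w(U)+bU^T\xi^2U}{1+bw(U)}\Big]=b\,\mathrm E\Big[\frac{U^T\xi^2U-w(U)^2}{1+bw(U)}\Big]\sim bd .$$
The last step holds because the numerator is nonnegative and the denominator tends to one uniformly. Hence $\|\Pi_2h_\xi\|_\nu^2\sim\|h_\xi\|_\nu^2\sim\vartheta d/n$, uniformly on $\Xi$. In particular, $\mathrm P_\xi\in\mathcal P_n(\theta)$ for large $n$.

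Let $\mathcal R_n$ be the likelihood ratio, with respect to $\nu_d^{\otimes n}$, of the uniform mixture of the $\mathrm P_\xi^{\otimes n}$ over $\Xi$. Write $\mathrm E_0$ for expectation under $\nu_d^{\otimes n}$. Jensen's inequality and (C.1) give
$$\mathrm E_0[\mathcal R_n^2]\le\mathrm P[\Xi]^{-2}e^{O(d/n)}\{\cosh(nb^2)\}^{pd/2}\le e^{\vartheta^2}+o(1).$$
By Theorem 4.1, $\bar D_n=(D_n-\mu)/\sigma$ converges in law to $\mathcal N(0,1)$ under uniformity and to $\mathcal N(\vartheta,1)$ under the mixture. Here $D_n$ is any statistic satisfying $(A_2)$.

Put $e(x)=\exp(\vartheta x-\vartheta^2/2)$ and $e_M=\min(e,M)$. Expanding the square and using $\mathrm E[e(G)^2]=e^{\vartheta^2}$, we get
$$\limsup_n\mathrm E_0\big[\{\mathcal R_n-e_M(\bar D_n)\}^2\big]\le\mathrm E\big[\{e(G)-e_M(G)\}^2\big].$$
The right side tends to zero as $M\to\infty$. For any test $\varphi_n$,
$$e_M(\bar D_n)\varphi_n\le e(z_\alpha)\varphi_n+\{e_M(\bar D_n)-e(z_\alpha)\}_+ .$$
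If $\varphi_n$ has asymptotic level $\alpha$, letting $n\to\infty$ and then $M\to\infty$ yields
$$\limsup_n\mathrm E_0[\mathcal R_n\varphi_n]\le\alpha\,e(z_\alpha)+\mathrm E\{e(G)-e(z_\alpha)\}_+=1-\Phi(z_\alpha-\vartheta).$$
The infimum of the power over $\mathcal P_n(\theta)$ is at most the average power $\mathrm E_0[\mathcal R_n\varphi_n]$. Letting $\vartheta\downarrow\theta$ completes the proof. ∎
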